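\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cX}{{\cal X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\large\bf #1}\bigskip}
\newcommand{\no}[1]{\bigskip{\bf #1}\ }
\newcommand{\pf}{\medskip{\bf Proof}.\ }
\newcommand{\qed}{{\bf q.e.d.}}

\begin{document}

\title{Prime Fano threefolds of genus 9 and ruled surfaces
over integral plane quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize
Iliev identified the Fano surface of conics on a general complex prime Fano
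threefold of genus $9$ with the ruled surface from which Mukai builds the
threefold. We prove that the Fano surface defines an isomorphism of moduli
stacks over $\ZZ$, from all smooth prime Fano threefolds of genus $9$ onto all
ruled surfaces of invariant $3$ over smooth plane quartics. The isomorphism
extends to singular integral quartics. Over $\CC$ it then classifies the prime
Fano threefolds of genus $9$ with factorial terminal singularities.}
\end{abstract}

\sect{\S 1. Introduction}

A {\it prime Fano threefold of genus $9$} is a projective threefold $X$ such
that $-K_X$ is an ample generator of $\Pic X$ and $(-K_X)^3=16$. Its
{\it Fano surface} $\cF(X)$ is the Hilbert scheme of conics on $X$.

Let $C$ be an integral plane quartic with dualizing sheaf $K$, and let
$S=\PP(F)\to C$ be a ruled surface. For a sheaf $G$ on $C$ put
$\deg G=\chi(G)-{\rm rank}(G)\chi(\OO_C)$. The {\it invariant} of $S$ is
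$$
e(S)=\min\{2\deg L-\deg F:\ L \mbox{ a torsion-free rank $1$ quotient of } F\}.
$$
For smooth $C$ this is the least self-intersection of a section. To a surface
of invariant $3$ one attaches the Brill-Noether locus of vector bundles
$$
Y_S=\{E \mbox{ stable of rank } 2:\ \det E\cong\det F\otimes K,\
\dim\Hom(F,E)\ge3\}.
$$
For a smooth complex $C$, Mukai showed that $Y_S$ is a smooth Fano threefold of
genus $9$, see \cite[Th.~9.1]{M2}. Iliev \cite[(4.6), (6.5)]{I} proved that for a
{\it general} complex $X$ the surface $S=\cF(X)$ is ruled of invariant $3$ over
a smooth quartic, and that $X\cong Y_S$.

More is now known for smooth $X$ in characteristic $0$. Brambilla and Faenzi
\cite{BF} showed that $\cF(X)$ is always ruled over the quartic. Kuznetsov,
Prokhorov and Shramov \cite{KPS} showed that the rank $2$ bundle is simple and
that ${\rm Aut}\,X$ acts faithfully on $\cF(X)$. Jacovskis, Liu and Zhang
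\cite{JLZ} reconstruct every such $X$ as a Brill-Noether locus, and Kuznetsov
\cite{Ku} treats smooth families. For isomorphism classes of smooth complex
threefolds, the correspondence below is essentially contained in these works
together with \cite{M2} and \cite{I}. We prove it over every base, in every
characteristic including $2$, and for singular threefolds. There are two main
results.

\medskip

{\bf A}. {\it For every scheme $T$, the functor $X\mapsto\cF(X/T)$ is an
equivalence from the groupoid of smooth families of prime Fano threefolds of
genus $9$ over $T$ to the groupoid of families of ruled surfaces of invariant
$3$ over smooth plane quartics. Its inverse is $S\mapsto Y_S$}:
see {\bf (3.3)(i)} and Theorem {\bf (6.4)}.

\medskip

{\bf B}. {\it This equivalence extends, over every $T$, to the ruled surfaces
of invariant $3$ over all integral plane quartics. Over $\CC$ the corresponding
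threefolds are exactly the prime Fano threefolds of genus $9$ with factorial
terminal singularities. The smooth locus of $X$ is always $Y_S$}:
see {\bf (3.3)(ii)} and Theorem {\bf (6.4)}.

\medskip

As a consequence we find all the configurations of singular points on these
complex threefolds, see {\bf (6.5)}. The number of such points was bounded by
Prokhorov \cite{P}, and one-nodal degenerations of $Y_S$ are indicated in
\cite[\S9]{M2}. In positive characteristic the singular threefolds in {\bf B}
are defined as the linear sections of {\bf (3.1)}; we do not characterize them
intrinsically. Not every linear section can be allowed: one which contains a
quadric surface has a $3$-dimensional family of conics.

The proof starts from the pivots and vertex conics of \cite{I}, which we
construct over $\ZZ$ in \S2. They show that $\cF(X)$ is ruled (\S3), with
invariant $3$ (\S4). Iliev's double projection from a line is replaced by a
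homomorphism between two even Clifford algebras, see {\bf (2.7)}. It attaches a
bundle $E\in Y_S$ to each smooth point of $X$ (\S5). From this we deduce in \S6
that $\cF$ is an open immersion of stacks whose image meets every divisor. Then
we extend the equations of $X$ across the remaining locus.

From Mukai's theorem on $Y_S$ we use only connectedness, and from Iliev's main
theorem only the parity of $e(\cF(X))$ for general $X$.

Throughout, $k$ is an algebraically closed field. The dimension of a scheme
over $\ZZ$ means the dimension of its fibers.

\sect{\S 2. The $Sp_3$-grassmannian over $\ZZ$}

{\bf (2.1)} Let $V=\ZZ^6$, with a symplectic form $\alpha$ and a symplectic basis
$e_i,f_i$. Let $\Sigma$ be the grassmannian of lagrangian subspaces of $V$, and
$U$ its tautological subbundle. The group $PGSp(V)$ acts on $\Sigma$. We have
$V/U=U^*$, $\OO_\Sigma(1)=\det U^*$ and $\omega_\Sigma=\OO_\Sigma(-4)$. The
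lagrangians through $x\in\PP(V)$ form a smooth quadric threefold $\Sigma_x$.

The graphs of the symmetric matrices $M=(m_{ij})$ form a cell in $\Sigma$ with
origin $\langle e_1,e_2,e_3\rangle$. By Kempf's vanishing theorem
$W=H^0(\OO_\Sigma(1))$ has rank $14$ and commutes with base change. The minors of
$M$ give a basis. So an element $c=(a,P,Q,b)$ of $W$ is a polynomial
$$
c(M)=a+\sum_{i\le j}p_{ij}m_{ij}+\sum_{i\le j}q_{ij}M^\#_{ij}+b\det M,
$$
where $M^\#$ is the adjugate matrix. We regard $P=\sum p_{ij}y_iy_j$ and
$Q=\sum q_{ij}y_iy_j$ as quadratic forms. Let $H_c\subset\Sigma$ be the zero
scheme of $c$.

\no{(2.2) Lemma.} {\sl Let $A\subset W_k$ be a $3$-dimensional subspace whose
zero scheme $X\subset\Sigma_k$ is a threefold. Then $H^0(\OO_X(1))=W_k/A$ and
$H^1(\OO_X(1))=H^1(T_\Sigma|_X)=0$. Every alternating form on $V_k$ which
vanishes on $U|_X$ is a multiple of $\alpha$.}

\pf The fibers of $\PP(U)\to\PP(V)$ are the quadrics $\Sigma_x$. Hence
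$\Sym^nU^*(-j)$ is acyclic for $j=1,2$, and the cohomology of $\Sym^nU^*$ is
$\Sym^nV^*$ in degree $0$. Since $V/U=U^*$, the bundles
$\wedge^2U^*(-j)=U(1-j)$ are acyclic for $j=1,2,3$. By duality so are $\OO(-3)$,
$U^*(-3)$ and $U^*(-4)$. The first of the exact sequences
$$
0\to U^*(-1)\to\wedge^2V\otimes\OO\to V\otimes U^*\to\Sym^2U^*\to0,
$$
$$
0\to\wedge^2U^*\to U^*\otimes U^*\to\Sym^2U^*\to0,\qquad
0\to T_\Sigma\to U^*\otimes U^*\to\wedge^2U^*\to0
$$
shows that $\Sym^2U^*(-3)$ is acyclic. The other two show that $T_\Sigma(-j)$ is
acyclic for $j=1,2,3$.

A form which vanishes on all lagrangians vanishes on all $\alpha$-orthogonal
pairs, so it is a multiple of $\alpha$. By Kempf's theorem $\wedge^2U^*$ has $14$
sections and no higher cohomology. Therefore
$H^0(\wedge^2U^*)=\wedge^2V^*/\alpha$, and the last two sequences give
$H^1(T_\Sigma)=0$. All the assertions now follow from the Koszul complex of $X$.
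\qed

\no{(2.3) The dual quartic.} Write $P$ and $Q$ as symmetric matrices, with
off-diagonal entries $p_{ij}/2$ and $q_{ij}/2$. Over $\CC$, the dual variety of
$\Sigma$ is defined by the invariant quartic
$$
\Delta(c)=(ab-\tr PQ)^2+4a\det Q+4b\det P-4\tr(P^\#Q^\#),
$$
see \cite[(2.3)--(2.7)]{I}. This polynomial has integer coefficients. Indeed,
$2\tr PQ$ and $\disc Q=4\det Q$ are integral. The entries of $4P^\#$ are
$4p_{jj}p_{ll}-p_{jl}^2$ and $p_{il}p_{jl}-2p_{ij}p_{ll}$, where
$\{i,j,l\}=\{1,2,3\}$. So both $(2\tr PQ)^2$ and $\tr(4P^\#\cdot4Q^\#)$ are
congruent to $(\sum_{i<j}p_{ij}q_{ij})^2$ modulo $4$.

The hypersurface $D=(\Delta=0)\subset\PP(W)$ is flat over $\ZZ$, since $a^2b^2$
has coefficient $1$. Let $D^\circ$ be its smooth locus over $\ZZ$, and let
$\Omega=D-D^\circ$. Recall that in every characteristic the conic $Q=0$ is smooth
if and only if $\disc Q\ne0$.

Let $I\subset\Sigma\times\PP(W)$ consist of the pairs $(u,c)$ such that $H_c$ is
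singular at $u$. It is a $\PP^6$-bundle over $\Sigma$, with fiber
$\{(0,0,Q,b)\}$ over the origin. The quadratic term of $c$ at $u$ defines $Q$
intrinsically, as a quadratic form on $U_u$ with values in
$\OO_\Sigma(-1)\otimes\OO_{\PP(W)}(1)$.

\no{(2.4) Lemma.} {\sl
{\bf (i)} The projection $I\to D$ is surjective, and is an isomorphism over
$D^\circ$. The resulting {\it pivot map} $D^\circ\to\Sigma$, $c\mapsto u(c)$, is
the Gauss map $d\Delta$. It pulls $\OO_\Sigma(1)$ back to $\OO_D(3)$.

{\bf (ii)} If $c\in\Omega$ then $\dim{\rm Sing}\,H_c\ge2$. Moreover
$\dim\Omega\le9$.}

\pf The projection is proper and covers the generic fiber of $D$, so it is
surjective. At $(0,0,Q,b)$ one has $d\Delta=\disc Q\cdot da$, and $da$ is
evaluation at the origin. So the preimage of $D^\circ$ is $(\disc Q\ne0)$, and
there $u$ is recovered from $c$ by the Gauss map. A surjective proper
monomorphism onto a reduced scheme is an isomorphism. This proves (i).

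If $c\in\Omega$, we may take $c=(0,0,Q,b)$ with $Q=Q(y_1,y_2)$. Then
$$
c\equiv m_{33}\,g \pmod{(m_{13},m_{23})^2},\qquad
g=q_{11}m_{22}-q_{12}m_{12}+q_{22}m_{11}+b(m_{11}m_{22}-m_{12}^2).
$$
So $H_c$ is singular along $m_{13}=m_{23}=m_{33}=g=0$. The preimage of $\Omega$
in $I$ has dimension $11$, and (ii) follows. \qed

\medskip

Let $\pi:{\bf S}\to D^\circ$ be the smooth conic bundle whose fiber over $c$ is
the {\it vertex conic} $(Q=0)\subset\PP(U_{u(c)})$. By {\bf (2.4)(i)}, the form
$Q$ takes values in $\OO_D(-2)$. The next lemma is an integral, scheme-theoretic
form of \cite[(3.3)]{I}.

\no{(2.5) Lemma.} {\sl The scheme
$J=\{(x,c):\Sigma_x\subset H_c\}\subset\PP(V)\times\PP(W)$ lies over $D$, and its
part over $D^\circ$ is ${\bf S}$.}

\pf In the cell, $\Sigma_{e_1}$ is given by $Me_1=0$. So it lies in $H_c$ if and
only if $a=p_{22}=p_{23}=p_{33}=q_{11}=0$. Thus $J$ is a $\PP^8$-bundle over
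$\PP(V)$, and it receives a map from
$$
J'=\{(x,u,c):\ (u,c)\in I,\ x\in\PP(U_u),\ Q(x)=0\},
$$
which is a $\PP^5$-bundle over $\PP(U)$. Both schemes are irreducible, smooth and
projective of dimension $13$. By {\bf (2.4)(i)} the map is a closed immersion
over $D^\circ$. Hence it is surjective, and an isomorphism over $D^\circ$. \qed

\no{(2.6) Clifford algebras} (see \cite{BK}, \cite{V}).
A quadratic form $P$ on a rank $3$ bundle $R$, with values in a line bundle
${\cal L}$, has an even Clifford algebra $Cl_0(P)$ and a bimodule
$Cl_1(P)\supset R$. One has $Cl_0(P)/\OO=\wedge^2R\otimes{\cal L}^{-1}$. If $P(r)$
is a unit, then $r$ is a basis of $Cl_1(P)$ as a right module. If the conic
$P=0$ is smooth, then $Cl_0(P)$ is its Azumaya algebra.

Put $\cA=Cl_0(Q)$ on $D^\circ$, and let $h$ be the hyperplane class of $\PP(V)$.
Adjunction gives $\OO_{\bf S}(h)=T_\pi\otimes\pi^*\OO_D(1)$. We get
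$$
(\cA/\OO)\otimes\OO_D(1)=\pi_*T_\pi\otimes\OO_D(1)=\pi_*\OO_{\bf S}(h)=U^*_{u(c)}.
$$
Up to a unit this agrees with the identification given by the formula for
$Cl_0/\OO$, because both are $SO(Q)$-equivariant at the generic point.

Now let
$$
{\bf H}=\{(u,c)\in\Sigma\times D^\circ:\ c(u)=0,\ u\ne u(c)\}.
$$
It is smooth over $D^\circ$ with irreducible fibers. Since
$\Omega^1_\Sigma=\Sym^2U$, the differential of $c$ at $u$ is a quadratic form
$P_{u,c}$ on $R=U_u^*$, with values in $\OO_\Sigma(1)\otimes\OO_D(1)$. This form is
nonzero at every point of ${\bf H}$.

\no{(2.7) Lemma.} {\sl On ${\bf H}$ there is a homomorphism of algebras
$\rho:Cl_0(P_{u,c})\to\cA$ which is generically an isomorphism. Modulo scalars
and after a twist by $\OO_D(1)$ it is, up to sign, the map $U_u\to U^*_{u(c)}$
defined by $\alpha$.}

\pf Let $\iota:U_{u(c)}\to R$ be defined by $\alpha$. Put $u(c)$ at the origin of
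a cell containing $u$. Then $\iota$ is the matrix $M$ of $u$. For invertible $M$
we have $c=\det M\,(\tr QM^{-1}+b)$. In particular $\iota$ is generically
invertible on ${\bf H}$. Differentiating at a zero of $c$ gives
$P_{u,c}=-\det M\cdot M^{-1}QM^{-1}$, that is,
$$
P_{u,c}(r)=-\det\iota\cdot Q(\iota^{-1}r).
$$
So, where $\iota$ is invertible,
$\rho(rr')=-\det\iota\cdot(\iota^{-1}r)(\iota^{-1}r')$ defines an isomorphism of
algebras. Modulo scalars it is $-\det\iota\cdot\wedge^2\iota^{-1}=-{}^t\iota$,
which is regular on all of ${\bf H}$.

Thus for a local section $s$ of $Cl_0(P_{u,c})$ we can write $\rho(s)=s_0+\lambda$,
with $s_0$ regular and $\lambda$ a rational function. The elements $\rho(s)$ and
$s_0$ commute and are integral over $\OO_{\bf H}$, so $\lambda$ is integral. Since
${\bf H}$ is normal, $\lambda$ is regular. \qed

\sect{\S 3. Admissible threefolds and their conics}

{\bf (3.1)} A {\it net} is a $3$-dimensional subspace $A\subset W_k$. Let
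$X_A\subset\Sigma$ be its zero scheme, and put $C_A=\PP(A)\cap D$. We call $A$,
and any threefold isomorphic to $X_A$, {\it admissible} if $\PP(A)$ misses
$\Omega$ and $C_A$ is an integral curve. The admissible nets form an open
subscheme $B\subset G(3,W)$. Let $\cX$ be the stack over $\ZZ$ of flat, proper,
finitely presented families whose geometric fibers are admissible.

We use Mukai's linear section theorem \cite{M1} in the following form.
{\sl A prime Fano threefold of genus $9$ is isomorphic to some $X_A$ if it has
factorial terminal singularities and ${\rm char}\,k=0$} \cite[Th.~1.1]{BKM},
{\sl or if it is smooth and ${\rm char}\,k>0$} \cite[Th.~1.2]{KT}.
{\sl In the first case the embedding in $\Sigma$ is unique up to $PGSp(V)$.}
The preprint \cite{KT} is needed only for {\bf (3.3)(i)} in positive
characteristic.

\no{(3.2) Lemma.} {\sl
{\bf (i)} Suppose that $\PP(A)$ misses $\Omega$. Then $X_A$ is a threefold with
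isolated singularities if and only if $C_A$ is a reduced curve. In this case the
pivot map is a bijection ${\rm Sing}\,C_A\to{\rm Sing}\,X_A$, and $X_A$ is a
normal prime Fano threefold of genus $9$.

{\bf (ii)} Over every $k$ there are smooth admissible threefolds. Over $\CC$
there are also singular ones.}

\pf The intersection $X_A$ fails to be transversal at $u\in X_A$ exactly when
$u=u(c)$ for some $c\in C_A$. By {\bf (2.4)(i)}, $u(c)\in X_A$ if and only if
$\PP(A)$ is tangent to $D$ at $c$. The pivot map is finite on $C_A$, so the first
assertion follows. If two singular points of $C_A$ had the same pivot, every
point of the line joining them would be singular on $C_A$. This is impossible
for a reduced curve.

A complete intersection threefold with isolated singularities is normal, and
$-K_{X_A}=\OO(1)$ by adjunction. The sheaves $\OO_\Sigma(n)$ have no intermediate
cohomology, by Kempf's theorem, duality and the proof of {\bf (2.2)}. So $\OO(1)$
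generates $\Pic X_A$ by the Lefschetz theorem \cite[XII, 3.6]{G}.

A general $\PP^3\subset\PP(W)$ misses $\Omega$ and cuts $D$ in a smooth quartic
surface. This surface has smooth plane sections. Over $\CC$ it also has sections
whose only singularity is one node, and these are integral. \qed

\no{(3.3) Proposition.} {\sl
{\bf (i)} The smooth admissible threefolds over $k$ are the smooth prime Fano
threefolds of genus $9$.

{\bf (ii)} The admissible threefolds over $\CC$ are the prime Fano threefolds of
genus $9$ with factorial terminal singularities.

{\bf (iii)} Over $\CC$, if $\PP(A)$ misses $\Omega$ and $C_A$ is reduced, a
singular point $g(s,t)=0$ of $C_A$ corresponds to a singular point
$xy+g(s,t)=0$ of $X_A$, up to analytic isomorphism.}

\medskip{\bf Proof of (i)}. If $c\in\PP(A)\cap\Omega$, then $X_A$ meets
${\rm Sing}\,H_c$ by {\bf (2.4)(ii)}, so it is not a smooth threefold. Now apply
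{\bf (3.1)} and {\bf (3.2)}.

\medskip{\bf Proof of (iii)}. Let $c,c_1,c_2$ be a basis of $A$, with $c$
singular on $C_A$. Consider the function $c+sc_1+tc_2$ on $\Sigma\times\CC^2$ near
$(u(c),0)$. The quadratic term of $c$ at $u(c)$ is equivalent to $\tr M^\#$,
which is nondegenerate. By the splitting lemma our function is equivalent to the
sum of six squares and its critical value $g(s,t)$. By {\bf (2.4)(i)}, $g$ is an
equation of $C_A$.

On the other hand, $dc_1$ and $dc_2$ are independent at $u(c)$, by the injectivity
in {\bf (3.2)(i)}. So the function is also equivalent to the sum of four squares
and the restriction of $c$ to the smooth germ $c_1=c_2=0$. The uniqueness in the
splitting lemma gives (iii).

\medskip{\bf Proof of (ii)}. Suppose first that $X=X_A$ is prime and factorial.
Then the ring $\bigoplus H^0(\OO_X(n))$ is a unique factorization domain. Assume
that $c\in\PP(A)\cap\Omega$. In the coordinates of {\bf (2.4)(ii)}, $c$ lies in
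the span $W_5$ of the five minors in the relation
$$
M^\#_{11}M^\#_{22}-(M^\#_{12})^2=m_{33}\det M .
$$
Modulo $A\cap W_5$ this is a quadratic relation of rank at most $4$ between
independent elements of degree $1$. By unique factorization it must be the zero
relation. Since the original relation has rank $5$, this forces $A\subset W_5$.
Then $X$ contains the quadric $\Sigma_{e_3}$, which is absurd. So $\PP(A)$ misses
$\Omega$. If $X$ is also terminal, $C_A$ is reduced by {\bf (3.2)}.

It remains to consider a net which misses $\Omega$ and for which $C=C_A$ is
reduced, with $r$ components. By (iii), $X=X_A$ has isolated compound Du Val
points, so it is terminal. It is factorial if and only if it is $\QQ$-factorial
\cite[Lemma 5.1]{Ka}. This holds if and only if $b_4(X)=b_2(X)$
\cite[Th.~3.2]{NS}, and $b_2(X)=1$ by Lefschetz. So it suffices to prove that
$b_4(X)=r$.

Let $N=\{(u,c)\in\Sigma\times\PP(A):c(u)\ne0\}$, an affine plane bundle over
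$\Sigma-X$. The even Betti numbers of $\Sigma$ are $1,1,1,2,1,1,1$, and the odd
ones vanish. Hence, with rational coefficients,
$$
\dim H^9_c(N)=\dim H^5_c(\Sigma-X)=b_4(X)-1 .
$$
The projection $p:N\to\PP(A)$ has fibers $\Sigma-H_c$. For $c\in C$, stratify the
fiber by $\dim(U_u\cap U_{u(c)})$. The stratum $0$ is $\CC^5\times\CC^*$, since
there $c$ is the affine function $\tr QM^{-1}+b$ of $M^{-1}$. If $M$ has rank $2$
and kernel $x$, then $c(M)$ is a nonzero multiple of $Q(x)$. So the stratum $1$ is
a $\CC^3$-bundle over the complement of a smooth plane conic, and this complement
is $\QQ$-acyclic. The other strata are empty. Thus $H^i_c(\Sigma-H_c)=0$ for
$i<10$, and the Euler number of $H_c$ is $7$.

Smoothing the node of $H_c$, we see that a smooth hyperplane section has Euler
number $6$, hence $b_5=0$. So for $c\notin C$ the only nonzero group
$H^i_c(\Sigma-H_c)$ with $i<10$ is $H^6_c=H^6_{\rm prim}(\Sigma)=\QQ$. Therefore
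$R^ip_!\QQ=0$ for $i<10$, $i\ne6$, and $R^6p_!\QQ$ is the constant sheaf on
$\PP(A)-C$ extended by zero. It follows that $H^9_c(N)=H^3_c(\PP(A)-C)$, which
has dimension $r-1$. \qed

\no{(3.4) Lemma.} {\sl The stack $\cX$ is algebraic, and $B\to\cX$ is smooth and
surjective.}

\pf Since $H^1(T_\Sigma|_X)=0$, an embedding in $\Sigma$ extends along every small
extension of an infinitesimal deformation of $X=X_A$. By the assertions of
{\bf (2.2)} on $\OO_X(1)$, the linear equations lift as well. By flatness they cut
out the deformation. So $B$ is smooth over the algebraic stack of Gorenstein
schemes with ample anticanonical class, and $\cX$ is its open image. \qed

\no{(3.5) Theorem.} {\sl Let $A$ be a family of admissible nets over a scheme $T$.
Then $\cF(X_A/T)$ is isomorphic to the conic bundle $S_A={\bf S}\times_{D^\circ}C_A$,
and $S_A\to\PP(V)_T$ is a closed immersion.}

\pf Let $q\subset\Sigma_k$ be any conic, possibly a double line. The bundle
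$U^*|_q$ is globally generated of degree $2$, so $h^1=0$ and $h^0=5$. If the
kernel of $V_k\to H^0(U^*|_q)$ contained a $2$-dimensional subspace, then $q$
would be a subscheme of the line of lagrangians containing that subspace. So
this map is onto. Hence a family of conics lies in $\Sigma_x$ for a unique
section $x$ of $\PP(V)$, its vertex.

The quadric $\Sigma_x$ contains no plane. Its conics therefore correspond, in
families, to the rank $2$ subbundles of the rank $5$ bundle
$W_x=H^0(\Sigma_x,\OO(1))$. A conic lies on $X_A$ if and only if the restriction
map $\mu_x:A\to W_x$ factors through its subbundle.

By {\bf (2.5)} we have $\PP(\ker\mu_x)\subset C_A$, and $C_A$ contains no line. So
$\mu$ has rank at least $2$ everywhere. Hence $\cF(X_A/T)$ is the subscheme of
$\PP(V)_T$ defined by $\wedge^3\mu=0$. For the same reason, this subscheme
represents the pairs $(x,c)$ with $c\in\PP(A)$ and $\mu_x(c)=0$. By {\bf (2.5)}
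these pairs form $S_A$. \qed

\sect{\S 4. Ruled surfaces of invariant 3 over integral plane quartics}

{\bf (4.1) The stack $\cS$.} Consider flat families $p:C\to T$ of integral plane
quartics, together with a $\PP^1$-bundle $\pi:S\to C$ in the \'etale topology. A
curve over $k$ has trivial Brauer group and no coherent $H^2$. So
$S=\PP(F)={\rm Proj}\,\Sym F$ \'etale-locally on $T$, and the parity of $\deg F$
is locally constant.

By the properness of Quot schemes, the condition $e\ge n$ is open. One has $e\le3$
over a smooth curve of genus $3$ by \cite{N}, hence also over a singular quartic.
So the families of invariant $3$ form an open substack $\cS$. For these we
normalize $\deg F=1$. Then

\medskip
\centerline{$(\ast)$\quad rank $1$ quotients of $F$ have degree $\ge2$, and
rank $1$ subsheaves have degree $\le-1$.}
\medskip

The stack $\cS$ is smooth of relative dimension $6$ over the stack of integral
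plane quartics, hence smooth of dimension $12$ over $\ZZ$. Its nonempty fibers
over quartics are irreducible. Indeed, after a twist, any bounded family of rank
$2$ bundles consists of extensions of a line bundle by $\OO_C$. It follows that
$\cS$, its fibers over $\ZZ$, and the locus of singular quartics in $\cS_\CC$ are
irreducible.

An isomorphism $S\to S'$ of such surfaces respects the rulings. If $C'$ is smooth,
there is no nonconstant map $\PP^1\to C'$. Otherwise the singular loci are
nonempty unions of fibers, so one fiber, and hence every fiber, goes to a fiber.
Since $\pi_*\OO_S=\OO_C$, the same holds over any base.

\no{(4.2) Proposition.} {\sl For every admissible net, $e(S_A)=3$. Hence the Fano
surface defines a morphism $\cF:\cX\to\cS$.}

\pf The scheme $B$ is connected, so $e(S_A)$ is odd by \cite[(6.5)]{I}. Write
$S_A=\PP(F)$, with tautological sheaf $\xi$. By {\bf (2.6)} and {\bf (3.5)}, the
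sheaf $\xi^2\otimes\det F^{-1}\otimes K$ embeds $S_A$ in $\PP^5$.

A torsion-free rank $1$ quotient $L$ of $F$ defines a rational section. Let
$Z\subset\PP^5$ be its closure, of degree $d$ and arithmetic genus $p_a\le3$.
Then $L$ is the image of $F$ in $\pi_*(\xi|_Z)$; let $\kappa$ be its colength. We
have $\deg L=\deg\xi|_Z+3-p_a-\kappa$, and so
$$
2\deg L-\deg F=d+2-2p_a-2\kappa .
$$
Thus $d$ is odd, and we must show that $d\ge2p_a+2\kappa+1$.

Suppose that $\kappa=0$. A line has $p_a=0$ and a cubic has $p_a\le1$. A quintic
with $p_a=3$ would be plane by Riemann-Roch, which is absurd. So the inequality
holds.

Suppose that $\kappa>0$. Locally $\pi_*\OO_Z=\OO[z]$ and $L=\OO+\OO z$, for a fiber
coordinate $z$. The length of a fiber of $Z\to C$ is at most the multiplicity of
$C$ at the point, so at most $3$. Hence $\OO[z]=\OO+\OO z+\OO z^2$, and $\kappa>0$
implies that some fiber has length $3$. Multiplication by $z$ maps $L/\OO$ onto
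$\OO[z]/L$, so $2\kappa\le3-p_a$. Therefore $\kappa=1$ and $p_a\le1$. The
inequality could fail only for a line or a plane cubic. A line cannot meet a
smooth conic in length $3$. A plane cubic which did so would lie in the plane of
the conic, and would then meet it in length $6$.

The last assertion follows by descent from {\bf (3.4)}, {\bf (3.5)} and
{\bf (4.1)}. \qed

\no{(4.3) Lemma.} {\sl Every integral plane quartic over $k$ carries a ruled
surface of invariant $3$.}

\pf We use elementary transformations. Let $F$ be the kernel of a general map
$\OO_C^2\to\bigoplus k(p_i)$, where $p_1,\dots,p_n$ are smooth points and $n$ is
large and odd. A torsion-free rank $1$ quotient $L$ of $F$ comes from such a
quotient $L_0$ of $\OO_C^2$, of degree $d\ge0$. If $L_0$ agrees with the chosen
quotient at $m$ of the points, then $2\deg L-\deg F=2d+n-2m$.

By generality, $m$ is at most the dimension of the family of quotients $L_0$ of
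degree $d$. For $d\le4$ this bound is independent of $n$. For $d\ge5$ we have
$h^0(L_0)=d-2$, and the compactified jacobian has dimension $3$ by \cite{AIK}. So
$m\le2d-2$, and also $m\le n$. In both cases $2d+n-2m\ge2$, and this number is
odd. \qed

\no{(4.4) Lemma.} {\sl If $F$ satisfies $(\ast)$, then $F$ is simple and the bundle
$\End F\otimes K$ is globally generated, with $9$ sections.}

\pf By duality it suffices to show that $\Hom(I_pF,F)=k$ for each point $p\in C$.
As $K$ is very ample, $\Hom(I_p^2,\OO)=H^1(I_p^2\otimes K)^*=k$. So any
$\theta:I_pF\to F$ has constant trace and determinant. After subtracting an
eigenvalue, $\det\theta=0$. If now $\theta\ne0$, its image is isomorphic to $I_pL$
for a torsion-free rank $1$ quotient $L$ of $F$. Since $L$ is locally generated by
two elements, $\deg I_pL\ge\deg L-2\ge0$. This contradicts $(\ast)$. \qed

\no{(4.5) The space $V_S$.} For $S\in\cS(T)$ let $\cA$ be its Azumaya algebra,
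locally $\End F$. By {\bf (4.4)} the trace identifies $R^1p_*(\cA\otimes K)$ with
$\OO_T$. Hence
$$
V_S=p_*(\cA\otimes K)/p_*K
$$
is a rank $6$ bundle on $T$ which commutes with base change. It generates
$(\cA/\OO)\otimes K=\pi_*T_\pi\otimes K$. So it defines a morphism
$S\to\PP(V_S^*)$, which embeds each fiber as a conic.

\no{(4.6) Lemma.} {\sl For $S=S_A$, the map $V\to U^*_{u(c)}$ identifies $V$ with
$V_S$, up to a twist by a line bundle on the base.}

\pf It suffices to work locally over $B$. By {\bf (2.6)}, the elements of $V$ give
sections of $(\cA/\OO)\otimes K$. The obstruction to lifting them to
$\cA\otimes K$ is a map $V\otimes\OO_B\to R^1p_*K=\OO_B$. It vanishes where $2$ is
invertible, since there the trace splits $\OO\to\cA$. As $B$ is flat over $\ZZ$,
it vanishes everywhere.

Suppose that $v\ne0$ is in the kernel of $V_k\to V_S$ at a geometric point. Then
$v\in U_{u(c)}$ for all $c\in C$. The section $Q(v)$ of $\OO_C(-2)$ is zero, so $v$
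lies on all the vertex conics. This contradicts {\bf (3.5)}. \qed

\sect{\S 5. The Brill-Noether locus $Y_S$}

Let $F$ satisfy $(\ast)$, and let $\det E=\det F\otimes K$, so that $\deg E=5$. A
map $\varphi:F\to E$ has an adjugate $\bar\varphi:E\to F\otimes K$, with
$\bar\varphi\varphi=\det\varphi\in H^0(K)$. Modulo scalars, the products
$\bar\varphi\psi$ and $\psi\bar\varphi$ are alternating in $\varphi,\psi$.

\no{(5.1) Lemma.} {\sl Let $G$ be a rank $2$ bundle of odd degree on $C$, and $L$
a torsion-free sheaf of rank $1$. If no rank $1$ quotient of $G$ has degree less
than $\deg L$, then $\dim\Hom(G,L)\le1$.}

\pf Every nonzero map $G\to L$ is onto. Suppose that there is a pencil of them. If
$L$ is not invertible at $p$, its fiber at $p$ has dimension $2$, and some member
of the pencil has zero determinant on that fiber. If $L$ is invertible, the pencil
gives $G\cong L\oplus L$. Both cases are impossible. \qed

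\no{(5.2) Lemma.} {\sl Let $E$ be stable.

{\bf (i)} If $\varphi,\psi\in\Hom(F,E)$ are independent, then neither
$\bar\varphi\psi$ nor $\psi\bar\varphi$ is scalar.

{\bf (ii)} If $\dim\Hom(F,E)\ge3$ and $p\in{\rm Sing}\,C$, then some
$\bar\varphi\psi$ is not scalar at $p$.}

\medskip{\bf Proof of (i)}. Suppose that one of the products is scalar. If some
member of the pencil, say $\varphi$, has $\det\varphi\ne0$, then
$\psi=\lambda\varphi$ for a nonconstant rational function $\lambda$. The sections
$\det\varphi$, $\lambda\det\varphi$, $\lambda^2\det\varphi$ of $K$ are regular and
independent. So $C$ lies on a conic, which is absurd.

Otherwise the scalar is $0$. If $\bar\varphi\psi=0$, both maps land in one rank $1$
subsheaf of $E$, of degree $\le2$. This contradicts {\bf (5.1)} for $F$. If
$\psi\bar\varphi=0$, both factor through one torsion-free quotient $L$ of $F$, of
degree $\ge2$. Since $C$ is Gorenstein, $\deg L^*\le-2$. The two maps $E^*\to L^*$
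contradict {\bf (5.1)} for the stable bundle $E^*$ of degree $-5$.

\medskip{\bf Proof of (ii)}. Suppose that all the products are scalar at $p$. A map
which vanishes at $p$ has zero determinant, because $H^0(I_p^2\otimes K)=0$.

If some $\varphi(p)$ is invertible, all $\psi(p)$ are proportional to it, so a
pencil vanishes at $p$. A pencil of singular $2\times2$ matrices has a common
kernel or a common image. This contradicts (i).

Otherwise all the products vanish at $p$, and the images of all $\varphi(p)$ lie in
one line. Let $E'\subset E$ be the corresponding subsheaf of colength $1$. Some
$\varphi\ne0$ vanishes at $p$. Its image $L\subset E'$ has degree $2$ and is
saturated in $E$, by $(\ast)$ and stability. Then $E'/L$ is torsion-free of degree
$2$. By {\bf (5.1)}, $\Hom(F,E)=\Hom(F,E')$ has dimension at most $2$, a
contradiction. \qed

\no{(5.3) Proposition.} {\sl For $S\in\cS(T)$, the Pfaffian locus $Y_S$ is smooth
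and separated over $T$, of relative dimension $3$. It is proper if $C$ is smooth
over $T$. At each of its points $\dim\Hom(F,E)=3$, and the products
$\bar\varphi\psi$ define a morphism
$$
\gamma:Y_S\to G(3,V_S),\qquad E\mapsto\wedge^2\Hom(F,E).
$$}

\pf We follow Mumford \cite{Mu} and Mukai \cite[\S6]{M2}, using quadratic forms so
as to include characteristic $2$. The constructions do not change when $F$ and $E$
are twisted by the same line bundle, so we may work locally on $T$.

The bundle ${\cal H}=F^*\otimes E$ has the nondegenerate $K$-valued quadratic form
$\det$. Let $\Gamma$ be an effective Cartier divisor of large degree. The residue
of $\det$ is a nondegenerate quadratic form on
$H^0({\cal H}(\Gamma)/{\cal H}(-\Gamma))$. The subspaces $H^0({\cal H}(\Gamma))$ and
$H^0({\cal H}/{\cal H}(-\Gamma))$ are maximal isotropic, and they meet in
$H^0({\cal H})$. Near a point of any family, we can split off a hyperbolic summand
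so that they coincide at that point. One is then the graph of an alternating map
on the other. So the cohomology of ${\cal H}$ is computed locally by an
alternating matrix which vanishes at the point.

In particular the parity of $n=\dim\Hom(F,E)$ is constant on the stack of all
triples $(C,F,E)$ with $\deg F=1$ and $\det E=\det F\otimes K$. This stack is
connected, as in {\bf (4.1)}. Take a smooth complex $C$, a theta characteristic
$\vartheta$, $F=\OO\oplus\OO(p)$ and $E=F\otimes\vartheta$. Then
$n=2h^0(\vartheta)+2h^0(\vartheta(-p))+1$. So $n$ is always odd.

For $E\in Y_S$, the kernel of $\wedge^2\Hom(F,E)\to V_S$ contains no nonzero
decomposable vector, by {\bf (5.2)(i)}. So $G(2,n)$ has a finite map to $\PP^5$.
This gives $n\le4$, hence $n=3$, and the kernel is zero.

The moduli space of stable bundles with determinant $\det F\otimes K$ is smooth and
separated of relative dimension $6$, and proper when $C$ is smooth. Its relative
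cotangent space at $E$ is $H^0(\End E\otimes K)/H^0(K)$. In it, $Y_S$ is defined
locally by the three entries of an alternating $3\times3$ matrix. Their
differentials are given by the Petri map
$\varphi\wedge\psi\mapsto\psi\bar\varphi$, which is injective by {\bf (5.2)(i)}. So
$Y_S$ is smooth of relative dimension $3$. On $Y_S$ the matrix vanishes, so the
spaces $\Hom(F,E)$ form a vector bundle, and $\gamma$ is a morphism. \qed

\no{(5.4) Proposition.} {\sl Let $X=X_A$ be a family of admissible threefolds over
$T$, let $X^{\rm sm}$ be its smooth locus over $T$, and let $S=S_A$. There is an
open immersion $\varepsilon:X^{\rm sm}\to Y_S$ such that $\gamma\circ\varepsilon$
is the inclusion in $G(3,V)=G(3,V_S)$.}

\pf A smooth point of $X$ is not the pivot of any $c\in C$, so $X^{\rm sm}\times_TC$
maps to ${\bf H}$. Work locally on the base, with $\cA=\End F$. By {\bf (2.7)}, $F$
is a module over $Cl_0(P)$, where $P=P_{u,c}$ is a $K$-valued form on $R=U_u^*$. Put
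$$
E=Cl_1(P)\otimes_{Cl_0(P)}F .
$$
Each $r\in R$ defines a map $r:F\to E$, which is an isomorphism where $P(r)$ is a
unit. Since $P$ is nowhere zero, $E$ is locally free of rank $2$. Where $P(r)$ is a
unit we have $r^{-1}r'=\rho(rr')/P(r)$. As $\rho$ preserves reduced norms, this
endomorphism has determinant $P(r')/P(r)$. Hence there is an isomorphism
$\det E=\det F\otimes K$ for which
$$
\det r=P(r),\qquad \bar r\,r'=\rho(rr').
$$
By {\bf (2.7)} and {\bf (4.6)}, the map $r\wedge r'\mapsto\bar r\,r'$ is, up to a
scalar, the inclusion $\wedge^2R=U_u\subset V=V_S$. In particular
$R\to\Hom(F,E_u)$ is injective for every $u$.

The bundle $E_u$ is stable. Otherwise it has a torsion-free rank $1$ quotient of
degree $\le2$. By {\bf (5.1)}, two independent elements $r,r'$ map $F$ into its
kernel. Then $\bar r\,r'=0$, a contradiction.

So $u\mapsto E_u$ is a morphism to the moduli space. The three sections given by
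$R$ force the alternating matrix of {\bf (5.3)} to vanish, so this morphism factors
through $Y_S$. It is canonical, hence it glues to a morphism $\varepsilon$, and
$\gamma\circ\varepsilon$ is the inclusion. A monomorphism between smooth spaces of
the same dimension over $T$ is an open immersion. \qed

\sect{\S 6. The Fano surface as an isomorphism of moduli stacks}

{\bf (6.1) Lemma.} {\sl The morphism $[B/PGSp(V)]\to\cS$, $A\mapsto S_A$, is an open
immersion.}

\pf Let $\tilde B$ be the scheme of pairs consisting of a symplectic form $\alpha$
on $V$, up to a scalar, and an admissible net for $\alpha$. Let $\tilde\cS$
classify the surfaces $S\in\cS$ which are embedded by $V_S$, together with an
isomorphism $\PP(V)\cong\PP(V_S)$. These objects have no automorphisms, so
$\tilde\cS$ is an algebraic space. Both spaces are irreducible and smooth over
$\ZZ$, of dimension $14+33=12+35=47$. By {\bf (3.5)} and {\bf (4.6)} there is a
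$PGL(V)$-equivariant morphism $\Phi:\tilde B\to\tilde\cS$.

Fix a geometric point $S$ of $\tilde\cS$, and let $(\alpha,A)$ lie over it. By
{\bf (5.4)}, $X_A\subset G(3,V)$ is the closure of the image under $\gamma$ of a
component of $Y_S$. By {\bf (2.2)}, this subvariety determines $\alpha$ and $A$. So
$\Phi$ has finite fibers.

For a smooth complex quartic, $Y_S$ is connected by \cite[Th.~9.1]{M2}, and the
fiber has at most one point. Hence $\Phi$ is birational. It is separated, so it is
an open immersion by Zariski's main theorem. Now divide by $PGL(V)$. \qed

\no{(6.2) Lemma.} {\sl $\cX=[B/PGSp(V)]$. So $\cF$ identifies $\cX$ with an open
substack of $\cS$.}

\pf By {\bf (3.4)} it suffices to show that $PGSp(V)\times B\to B\times_\cX B$ is an
isomorphism. An isomorphism of threefolds induces one of their Fano surfaces. So by
{\bf (6.1)} this map has a left inverse, and it is a closed immersion because its
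target is separated. It is onto on complex points, by {\bf (3.3)(ii)} and the
uniqueness in {\bf (3.1)}. The target is smooth over $\ZZ$, so the map is an
isomorphism. \qed

\no{(6.3) Lemma.} {\sl The complement of $\cX$ in $\cS$ has codimension at least $2$.}

\pf Let $S_0$ be a complex point of $\cS$ with smooth base curve. Choose a family
$S$ over a smooth pointed curve $(T,0)$, with smooth base curves and special fiber
$S_0$, which lies in $\cX$ over $T-0$. By {\bf (5.3)}, $Y_S\to T$ is smooth and
proper, with projective fibers. By {\bf (5.4)} and connectedness, over $T-0$ it is
the family of threefolds with Fano surface $S$.

On the special fiber, $c_1$ therefore generates $H^2(\ZZ)$ and $c_1^3=16$. So this
fiber is also a prime Fano threefold of genus $9$, and $Y_S\in\cX(T)$. The families
$\cF(Y_S/T)$ and $S$ agree over $T-0$. The moduli of smooth curves and of stable
bundles are separated, so their special fibers are isomorphic. Thus $S_0$ lies in
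$\cX$.

By {\bf (4.1)}, a prime divisor of $\cS$ which misses $\cX$ must now be a whole
fiber over a prime number, or the closure of the locus of singular quartics in
characteristic $0$. Both meet $\cX$, by {\bf (3.2)(ii)}. \qed

\no{(6.4) Theorem.} {\sl The Fano surface $\cF:\cX\to\cS$ is an isomorphism of stacks
over $\ZZ$. If $S=\cF(X/T)$ has base curve $C$, then $X^{\rm sm}\cong Y_S$, and $X$
is smooth over $T$ if and only if $C$ is.}

\pf Let $T$ be the spectrum of a local ring of a smooth atlas of $\cS$, with its
family $S\to C$. Let $T^\circ\subset T$ be the preimage of $\cX$. We must show that
$T^\circ=T$. The scheme $T$ is regular. So by {\bf (6.3)}, $\Pic T^\circ=0$, and
functions and units on $T^\circ$ extend to functions and units on $T$.

Trivialize $V_S$, and write $C=(f=0)\subset\PP^2_T$ in its canonical embedding. Over
$T^\circ$, the proof of {\bf (6.1)} gives a form $\alpha$ and a net. The form extends
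to $T$. Its Pfaffian is a unit, so it remains symplectic, and $\Sigma$, $W$, $\Delta$
are defined over $T$. The net is a linear map $\beta:\OO^3\to W$, which also extends
to $T$. We have
$$
\Delta\circ\beta=\lambda f,
$$
where $\lambda$ is a unit on $T^\circ$, hence on $T$.

By {\bf (4.5)}, the kernel of $V_S\otimes\OO_C\to(\cA/\OO)\otimes K$ is a rank $3$
subbundle. It is lagrangian over $T^\circ$, hence everywhere. So it defines a
morphism $u:C\to\Sigma$ which extends the pivot map. By {\bf (2.4)(i)} and density,
the gradient $d\Delta\circ\beta$ factors on $C$ through a map of line bundles
$$
\OO_C(-3)\to u^*\OO_\Sigma(-1)\subset W^*\otimes\OO_C .
$$
This map is invertible outside a subset of codimension at least $2$, so it is
invertible everywhere.

Thus $\beta$ sends the points of $C$ to $D^\circ$, and the other points of $\PP^2_T$
to the complement of $D$. So it defines an admissible net $A$ over all of $T$, with
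$C_A=C$ and pivot map $u$. The conic bundles $S$ and $S_A$ are closed subschemes of
$\PP(u^*U)$, flat over $T$ and equal over $T^\circ$. Therefore $S=S_A$ and
$T^\circ=T$. This proves that $\cF$ is an isomorphism.

To identify $Y_S$ it suffices to take $T=B$. Then $Y_S$ is smooth over $B$ with
connected general fiber, so it is integral, and $\varepsilon(X^{\rm sm})$ is dense
in it. Hence $\gamma$ maps $Y_S$ to $X$. By {\bf (3.2)}, a singular point of a fiber
of $X$ is the pivot of a singular point $c\in C$. As a subspace of $V_S$, this pivot
consists of the sections which are scalar at $c$. By {\bf (5.2)(ii)} it is not in the
image of $\gamma$. So $\gamma$ maps $Y_S$ to $X^{\rm sm}$. The composition
$\varepsilon\circ\gamma$ is the identity on a dense open set, hence everywhere.

The last assertion follows from {\bf (3.2)(i)}. \qed

\no{(6.5) Corollary.} {\sl
{\bf (i)} Over any base, two families of admissible threefolds are isomorphic if and
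only if their Fano surfaces are, and ${\rm Aut}\,X={\rm Aut}\,\cF(X)$ as group schemes.

{\bf (ii)} In every characteristic, each integral plane quartic occurs as the curve
$C_A$. The fiber of $\cX$ over it is smooth and irreducible of dimension $6$.

{\bf (iii)} A collection of analytic germs is the collection of singularities of a
factorial terminal prime Fano threefold of genus $9$ over $\CC$ if and only if it has
the form $\{xy+g_i(s,t)=0\}$, where $\{g_i=0\}$ is the collection of singularities of
an integral plane quartic.}

\pf Part (i) follows from {\bf (6.4)} and the uniqueness of the ruling in {\bf (4.1)}.
Part (ii) follows from {\bf (6.4)}, {\bf (4.1)} and {\bf (4.3)}. Part (iii) follows
from (ii) and {\bf (3.3)}. \qed

\end{document}
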